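\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
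\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\imath}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A characterization of Benford's Law\\ for individual linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real linear recurrence sequence is shown to obey Benford's Law in base $b$ precisely if each of its non-degenerate parts has a non-empty, $b$-nonresonant set of dominant roots. Nothing is assumed about the coefficients, the initial values, or the number and multiplicities of the roots. This sharpens the theorem of Berger and Eshun, which decides whether \emph{all} solutions of an equation are Benford, and it proves their conjectures on the resonant case. The main step is an analogue, for imaginary exponents, of the Duistermaat--van der Kallen theorem on powers of a Laurent polynomial.
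\end{abstract}

\noindent{\small {\bf Keywords.} Benford sequence, linear recurrence, uniform distribution mod $1$, nonresonant set, Euler integral.}

\noindent{\small {\bf MSC2020.} 11K06, 11B37, 37A44, 32S40, 39A06.}

\section{Introduction}

In many sequences of real numbers, the leading decimal digit equals $\ell$ with frequency $\log_{10}(1+\ell^{-1})$ rather than $\frac19$. This phenomenon, going back to Newcomb \cite{New} and Benford \cite{Ben}, is known as \emph{Benford's Law} (BL). In its strong form for the base $b$, it says that the base-$b$ logarithms of the terms are uniformly distributed modulo one; the sequence is then called $b$-\emph{Benford}. Among the oldest examples are the Fibonacci numbers and other solutions of linear difference equations
\begin{equation}\label{rec}
x_n=a_1x_{n-1}+\ldots+a_dx_{n-d}\,,\quad \forall n\ge d+1\,,
\end{equation}
with real coefficients. This article determines exactly which solutions of (\ref{rec}) are $b$-Benford.

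Sufficient conditions have long been known; see e.g.\ \cite{B05,NS,Sch}. The closest earlier work is that of Berger and Eshun \cite{BE}; see also \cite[Ch.~7]{BH} and the recent survey \cite{BH25}. They prove that for $a_d\neq0$, \emph{every} non-trivial solution is $b$-Benford if and only if the set of characteristic roots is $b$-nonresonant \cite[Thm.~3.16]{BE}, and they give a similar criterion for \emph{almost every} solution. When resonance occurs, these results produce some solutions that are not Benford, but they do not decide the matter for a given one. It is conjectured in \cite[Rem.~4.6]{BE} that if the dominant roots are resonant then almost no solution is Benford; this is noted there to hold for $d\le3$. Two related conjectures, about sums of cosines, appear in \cite[Rem.~A.12]{BE}, and the stronger of the two is restated in \cite{B15}.

The main result below (Theorem \ref{main}) is a necessary and sufficient condition for a \emph{single} sequence to be $b$-Benford. It contains \cite[Thm.~3.16]{BE}, and all three conjectures follow from it and from the theorem on which it rests. For an illustration, consider the sequences
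\begin{equation}\label{ex}
x_n=2^n\Bigl(u_0+u_1\cos\bigl(2\pi n\sqrt2\bigr)+u_2\cos\bigl(2\pi n(\log_{10}2-\sqrt2)\bigr)\Bigr)\,,\quad u\in\R^3\setminus\{0\}\,,
\end{equation}
which all solve one equation of order five. That equation is resonant, and hence has some solutions that are not $10$-Benford. Theorem \ref{main} shows that (\ref{ex}) is $10$-Benford if and only if $u_1u_2=0$.

Sufficiency of the condition is essentially contained in \cite{BE}. The new part is necessity, for which one has to rule out that the Weyl sums of a resonant sequence all tend to zero by accident. These sums are governed by integrals of the form
$$
\int_{\T^d}e^{2\pi\ii k p^\top t}\,|f(t)|^{\ii k\beta}\,\dd t\,,\quad k\in\N\,,
$$
where $f$ is a real trigonometric polynomial. The phase may have no real critical point, its complex critical points may be degenerate, and their contributions may cancel. Theorem \ref{key} asserts that, nevertheless, no finite sum of such integrals vanishes for all large $k$.

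The article is arranged as follows. Section \ref{s2} collects definitions and tools, including the statement of Theorem \ref{key}. Section \ref{s3} contains the characterization, and Section \ref{s4} derives the conjectures and some further consequences. The proof of Theorem \ref{key} uses complex geometry and is given in an appendix.

\section{Definitions and tools}\label{s2}

Throughout, $b\ge2$ is an integer, $\N_0=\N\cup\{0\}$, $\mS=\{z\in\C:|z|=1\}$, and $\T^d=\R^d/\Z^d$ carries its Haar probability measure; $\T^0$ is a point. For $\cZ\subset\C$ let $\cZ^N=\{z^N:z\in\cZ\}$. The significand $S_b(x)\in[1,b)$ of $x\ne0$ is defined by $|x|\in S_b(x)\,b^{\Z}$. By convention, $S_b(0)=0$ and $\log_b0=\ln0=0$.

\begin{defn}
A real sequence $(x_n)$ is $b$-\emph{Benford} if, for each $s\in[1,b)$, the set $\{n:S_b(x_n)\le s\}$ has density $\log_bs$.
\end{defn}

By \cite[Thm.~1]{Dia} and Weyl's criterion \cite[Thm.~I.2.1]{KN}, this holds if and only if, for every $h\in\N$, the \emph{Weyl sums}
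$$
W_M(h)=\frac1M\sum\nolimits_{n=1}^Me^{2\pi\ii h\log_b|x_n|}
$$
tend to $0$ as $M\to\infty$.

A \emph{linear recurrence sequence} is a real solution of some equation (\ref{rec}), with $a_d=0$ allowed. An example is $(x^\top A^ny)$, where $A\in\R^{d\times d}$ and $x,y\in\R^d$. Every such sequence has a unique representation
$$
x_n=\sum\nolimits_{z\in\cZ}P_z(n)z^n\quad\mbox{for all large $n$}\,,
$$
with a finite set $\cZ\subset\C\setminus\{0\}$ of \emph{roots} and non-zero polynomials $P_z$. The sequence is \emph{non-degenerate} if no quotient of two different roots is a root of unity. Among the roots of maximal modulus, let $\kappa$ be the largest value of $\deg P_z$. The roots of maximal modulus with $\deg P_z=\kappa$ form the \emph{dominant set}, and $\kappa$ is the \emph{dominant degree}. The dominant set is invariant under complex conjugation, and it is empty precisely if $x_n=0$ for all large $n$.

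For conjugation-invariant sets, \cite[Def.~3.1]{BE} takes the following form; see \cite[Rem.~3.3]{BE}.

\begin{defn}\label{nonres}
A non-empty finite set $\cW=\overline{\cW}\subset r\mS$, $r>0$, is $b$-\emph{nonresonant} if no quotient of two different elements of $\cW$ is a root of unity, and
\begin{equation}\label{span}
\log_br\notin\spn_\Q\Bigl(\{1\}\cup\Bigl\{\frac{\arg z}{2\pi}:z\in\cW\Bigr\}\Bigr)\,.
\end{equation}
Otherwise it is $b$-\emph{resonant}. A set meeting several circles $r\mS$ is $b$-nonresonant if each of its non-empty intersections with these circles is.
\end{defn}

\begin{lem}\label{sub}
Let $(x_n)$ be non-degenerate with dominant set $\cW\neq\varnothing$, and let $L\in\N$, $\ell\in\N_0$. Then $(x_{nL+\ell})$ is non-degenerate with dominant set $\cW^L$, and $\cW^L$ is $b$-nonresonant if and only if $\cW$ is.
\end{lem}

\begin{proof}
The map $z\mapsto z^L$ is one-to-one on the roots, so no terms merge or cancel. It multiplies $\log_br$ by $L$ and leaves the span in (\ref{span}) unchanged.
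\end{proof}

\begin{lem}\label{weyl}
Let $(x_n)$ have dominant set $\varnothing\ne\cW\subset r\mS$ and dominant degree $\kappa$. Assume that the multiplicative group generated by $r^{-1}\cW$ is torsion-free, of rank $\ell\in\N_0$.
\begin{enumerate}
\item[(i)] If $\cW$ is $b$-nonresonant then $(x_n)$ is $b$-Benford.
\item[(ii)] If $\cW$ is $b$-resonant then there exist $q\in\N$, $p\in\Z^\ell$ and a real trigonometric polynomial $f\ne0$ on $\T^\ell$, whose frequencies span $\R^\ell$, such that with $\beta=2\pi q/\ln b$ and for every $k\in\N$,
$$
W_M(qk)=\frac{M^{\ii k\beta\kappa}}{1+\ii k\beta\kappa}\int_{\T^\ell}e^{2\pi\ii kp^\top t}|f(t)|^{\ii k\beta}\,\dd t+o(1)\quad\mbox{as }M\to\infty\,.
$$
The pair $(q,p)$ may be replaced by any positive integer multiple.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e^{2\pi\ii\vartheta_1},\ldots,e^{2\pi\ii\vartheta_\ell}$ be a basis of the group. Then $1,\vartheta_1,\ldots,\vartheta_\ell$ is a basis of the span in (\ref{span}). Write each $z\in\cW$ as $z=re^{2\pi\ii\nu_z^\top\vartheta}$ with $\nu_z\in\Z^\ell$, and let $c_z$ be the leading coefficient of $P_z$. Then
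$$
x_n=r^nn^\kappa\bigl(f(n\vartheta)+o(1)\bigr)\,,\quad\mbox{where }f(t)=\sum\nolimits_{z\in\cW}c_ze^{2\pi\ii\nu_z^\top t}\,.
$$
The function $f$ is real, and its frequencies $\nu_z$ generate $\Z^\ell$. Its zero set is a compact nullset, and $(n\vartheta)$ is equidistributed in $\T^\ell$. Hence the upper density of $\{n:|f(n\vartheta)|\le\delta\}$ tends to $0$ with $\delta$. With $\gamma=2\pi h/\ln b$, it follows that
$$
W_M(h)=\frac1M\sum\nolimits_{n=1}^Mn^{\ii\gamma\kappa}\xi_n+o(1)\,,\quad\mbox{where }\xi_n=e^{2\pi\ii hn\log_br}|f(n\vartheta)|^{\ii\gamma}\,.
$$
If $(\xi_n)$ has the mean value $c$ then partial summation gives $W_M(h)=cM^{\ii\gamma\kappa}/(1+\ii\gamma\kappa)+o(1)$. In case (i), the sequence $(n\log_br,n\vartheta)$ is equidistributed in $\T^{\ell+1}$, and so $c=0$. In case (ii), $q\log_br-p^\top\vartheta\in\Z$ for some $q\in\N$ and $p\in\Z^\ell$, and for $h=qk$ the mean value is the stated integral.
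\end{proof}

The final tool is the one on which necessity depends.

\begin{theorem}\label{key}
Let $L\in\N$ and $\beta\in\R\setminus\{0\}$. For $j=1,\ldots,L$ let $d_j\in\N_0$ and $p^{(j)}\in\Z^{d_j}$, and let $f_j\ne0$ be a real trigonometric polynomial on $\T^{d_j}$ whose frequencies span $\R^{d_j}$. Then
\begin{equation}\label{keysum}
\sum\nolimits_{j=1}^L\int_{\T^{d_j}}e^{2\pi\ii k\,t^\top p^{(j)}}|f_j(t)|^{\ii k\beta}\,\dd t\ne0
\end{equation}
for infinitely many $k\in\N$.
\end{theorem}

\begin{proof}
See Appendix A.
\end{proof}

\section{A characterization of Benford solutions}\label{s3}

Let $(x_n)$ be a linear recurrence sequence with set of roots $\cZ$. Call $N\in\N$ \emph{admissible} if $z^N=w^N$ whenever $z,w\in\cZ$ and $z/w$ is a root of unity. Admissible numbers always exist, and $N=1$ is admissible precisely if $(x_n)$ is non-degenerate. For admissible $N$, each subsequence $(x_{nN+m})$ is non-degenerate, since its roots lie in $\cZ^N$.

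\begin{theorem}\label{main}
Let $(x_n)$ be a linear recurrence sequence, $N$ admissible, and $b\in\N\setminus\{1\}$. For $m=1,\ldots,N$ denote by $\cZ_m$ the dominant set of $(x_{nN+m})$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] The sequence $(x_n)$ is $b$-Benford;
\item[(ii)] Each of the sets $\cZ_1,\ldots,\cZ_N$ is non-empty and $b$-nonresonant;
\item[(iii)] For all $L\in\N$ and $\ell\in\N_0$ the sequence $(x_{nL+\ell})$ is $b$-Benford.
\end{enumerate}
In particular, a non-degenerate sequence with dominant set $\varnothing\neq\cW\subset r\mS$ is $b$-Benford if and only if {\rm(\ref{span})} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{sub}, statement (ii) is unaffected when $N$ is replaced by a multiple. It may therefore be assumed that the numbers $(z/|z|)^N$, $z\in\cZ$, generate a torsion-free group. Lemma \ref{weyl} then applies to every subsequence $(x_{nN+m})$ that is not eventually zero, and this remains true for all multiples of $N$.

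Assume (ii). By Lemmas \ref{sub} and \ref{weyl}(i), every subsequence along a progression of difference $NL$ is $b$-Benford. As $(x_{nL+\ell})$ interlaces $N$ such subsequences, (iii) follows. Clearly (iii)$\Rightarrow$(i).

To prove (i)$\Rightarrow$(ii), let $(x_n)$ be $b$-Benford. Its zeros have density $0$, so no $\cZ_m$ is empty. Suppose that $\cJ=\{m:\cZ_m\mbox{ is $b$-resonant}\}$ is non-empty. Apply Lemma \ref{weyl}(ii) to each $m\in\cJ$ with a common $q$, and denote the resulting degree and integral by $\kappa_m$ and $I_m(k)$. The remaining subsequences are $b$-Benford. For each $k\in\N$, therefore, the Weyl sums of $(x_n)$ satisfy
$$
N\,W_{NM}(qk)=\sum\nolimits_{m\in\cJ}\frac{M^{\ii k\beta\kappa_m}}{1+\ii k\beta\kappa_m}\,I_m(k)+o(1)\,.
$$
The left side tends to $0$. The sum on the right is a finite linear combination of functions $e^{\ii k\beta\kappa t}$, evaluated at $t=\ln M$. Since $\ln(M+1)-\ln M\to0$, this combination tends to $0$ as $t\to\infty$, and hence vanishes identically. Thus, for each $\kappa\in\{\kappa_m:m\in\cJ\}$,
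$$
\sum\nolimits_{m\in\cJ:\,\kappa_m=\kappa}I_m(k)=0\,,\quad\forall k\in\N\,.
$$
This contradicts Theorem \ref{key}.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Thm.~3.16]{BE}. Let $a_d\ne0$. If the characteristic roots of (\ref{rec}) form a $b$-nonresonant set then every non-trivial solution satisfies (ii) with $N=1$. If instead their intersection $\cW$ with some circle is $b$-resonant, there are two cases. Either $z/w$ is a root of unity for some $z\ne w$ in $\cW$, and then the real or imaginary part of $(z^n-w^n)$ is a non-trivial solution that vanishes along a progression. Or else $\bigl(\sum_{z\in\cW}z^n\bigr)$ is a non-degenerate solution with dominant set $\cW$.
\end{rem}

\begin{example}
(i) The numbers $1,\sqrt2,\log_{10}2$ are $\Q$-independent, as $\log_{10}2$ is transcendental. Hence (\ref{ex}) is non-degenerate, with $r=2$. The span in (\ref{span}) contains $\log_{10}2$ precisely if both cosines are present. This proves the claim made in the Introduction.

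(ii) For degenerate sequences, small roots can be decisive. Both $(2^n+(-2)^n+1)$ and $\bigl(2^n+(-2)^n+(\frac32)^n\bigr)$ have the dominant set $\{\pm2\}$, and with $N=2$ both have $\cZ_2=\{4\}$. However, $\cZ_1$ equals $\{1\}$ and $\{\frac94\}$, respectively, so only the second sequence is $10$-Benford.
\end{example}

\section{Further consequences and concluding remarks}\label{s4}

Let $A\in\R^{d\times d}$ not be nilpotent. As in \cite{BE}, let $\sigma_{EP}(A)$ consist of those eigenvalues of maximal modulus whose largest Jordan block has maximal size among all eigenvalues of that modulus. Then $\sigma_{EP}(A^N)=\sigma_{EP}(A)^N$. Let
$$
\B_b(A)=\bigl\{(x,y)\in\R^d\times\R^d:(x^\top A^ny)\mbox{ is $b$-Benford}\bigr\}\,.
$$
The second half of the following dichotomy proves the conjecture in \cite[Rem.~4.6]{BE} for all $d$, with an algebraic set in place of a nullset. The first half is essentially \cite[Thms.~4.1 and 4.4]{BE}.

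\begin{theorem}\label{dich}
If $\sigma_{EP}(A^N)$ is $b$-nonresonant for some $N\in\N$ then the complement of $\B_b(A)$ is contained in a proper algebraic subset of $\R^d\times\R^d$. Otherwise $\B_b(A)$ is contained in such a subset.

If $A$ is the companion matrix of {\rm(\ref{rec})} with $a_d\ne0$, then the same holds for the set of initial values in $\R^d$ that yield $b$-Benford solutions, and the exceptional set lies in a finite union of proper subspaces.
\end{theorem}

\begin{proof}
Choose $N$ such that $z^N=w^N$ whenever the quotient of two non-zero eigenvalues $z,w$ is a root of unity. In the first case, take $N$ to be also a multiple of the given number, so that $\sigma_{EP}(A^N)$ is $b$-nonresonant. For large $n$,
$$
A^{nN+m}=\sum\nolimits_zP_z(n)A^mz^n\,,
$$
where $z$ runs through the non-zero eigenvalues of $A^N$, and $1+\deg P_z$ is the size of the largest Jordan block for $z$. The leading coefficient $C_z$ of the matrix polynomial $P_z$ commutes with $A$, and $A$ is invertible on its range. Hence $C_zA^m\ne0$. Unless $x^\top C_zA^my=0$ for some $z\in\sigma_{EP}(A^N)$ and $m\le N$, all the sets $\cZ_m$ of $(x^\top A^ny)$ equal $\sigma_{EP}(A^N)$, and Theorem \ref{main} applies.

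The solutions of (\ref{rec}) are the sequences $(x^\top A^ny)$ with one fixed $x$, for which the vectors $x^\top A^j$, $0\le j<d$, form a basis, and with $y$ an invertible linear function of the initial values. For this $x$ one has $x^\top C_zA^m\ne0$, and the same argument applies.
\end{proof}

The next result is the equality conjectured in \cite[Rem.~A.12(ii)]{BE}. It implies the conjecture in part (i) of that remark.

\begin{cor}
Let $p\in\Z^d$, $\beta\in\R$ and $u\in\R^d$. The map
$$
t\mapsto p^\top t+\beta\ln\bigl|u_1\cos(2\pi t_1)+\ldots+u_d\cos(2\pi t_d)\bigr|\pmod1
$$
sends Haar measure on $\T^d$ to Haar measure on $\T$ if and only if $p_j\ne0$ and $\beta u_j=0$ for some $j$.
\end{cor}

\begin{proof}
If there is such a $j$, integrate over $t_j$ first. If not, then either $\beta u=0$ and the map is constant, or else discard the variables with $u_j=0$, on which the map does not depend, and apply Theorem \ref{key} with $L=1$.
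\end{proof}

For the Euclidean norms $(|A^nx|)$, a sufficient condition is given in \cite[Thm.~3.10]{BE}, and it is shown there that the spectrum of $A$ alone cannot yield a characterization. The roots of the squared sequence do yield one.

\begin{cor}
The sequence $(|A^nx|)$ is $b$-Benford if and only if the linear recurrence sequence $(|A^nx|^2)$ satisfies condition {\rm(ii)} of Theorem {\rm\ref{main}}.
\end{cor}

\begin{proof}
One has $\log_b|A^nx|=\log_{b^2}|A^nx|^2$, and $b^2$-nonresonance is the same as $b$-nonresonance.
\end{proof}

\begin{rem}
(i) The argument carries over to the continuous-time setting of \cite{B15}. Let $x(t)=\sum_zP_z(t)e^{zt}$ be real and not identically zero, and let $\rho+\ii\nu_1,\ldots,\rho+\ii\nu_J$ be the exponents of maximal real part for which $\deg P_z$ is largest. Then $x$ is $b$-Benford if and only if $\rho/\ln b\notin\spn_\Q\{\nu_1/\pi,\ldots,\nu_J/\pi\}$. To see this, repeat the proof of Lemma \ref{weyl} with integrals in place of sums, taking for $\vartheta$ a basis of the additive group generated by the numbers $\nu_j/(2\pi)$, and apply Theorem \ref{key} with $L=1$.

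(ii) Theorem \ref{main} reduces the Benford property to the arithmetic condition (\ref{span}), which may itself be hard to check. For instance, it does not settle whether (\ref{span}) holds for $\cW=\{1\pm2\ii\}$ and $b=10$; see \cite[Ex.~3.18]{BE}. Nor does it cover the spectral norms $(|A^n|)$, whose squares in general satisfy no linear recurrence.
\end{rem}

\appendix
\section{Proof of the nonvanishing theorem}

This appendix proves Theorem \ref{key} and has its own notation. The sum (\ref{keysum}) is the restriction to a non-real line $s=\tau k$ of a function $G(k,s)$ that satisfies difference equations in both variables. The singularities of the generating function of $G$ produce further solutions of these equations. If (\ref{keysum}) vanishes for all large $k$ then all these solutions vanish on the line. Their span turns out to depend rationally on $k$, and this forces $G(0,0)=0$, which is false.

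Several ideas are borrowed. Duistermaat and van der Kallen \cite{DK} proved that if the Newton polytope of a Laurent polynomial $g$ contains $0$ then $g^k$ has a non-zero constant term for infinitely many $k$. The analytic continuation of a generating function on a resolved compactification, and the idea behind Lemma \ref{pole}, come from their proof. Lemma \ref{BS} is a functional equation in the tradition of \cite{Ber,Kas,LS}, obtained with the residue homotopy of \cite{Del,EV}. The use of singularities and their Laplace transforms belongs to resurgence theory \cite{Ec}; for integrals attached to closed $1$-forms it is developed in \cite{KoSo}. Rationality forced by two incommensurable shifts is a theme of \cite{SS}.

Four standard theorems are used without proof.
\begin{enumerate}
\item[(F1)] A smooth affine variety has a smooth projective compactification with simple normal crossing boundary, on which a given regular function extends to a morphism to $\mathbb P^1$. A non-constant holomorphic function $\psi$, given near a compact set, becomes locally a monomial along its zero set after finitely many blow-ups with smooth centres lying over $\{\psi=0,\ \dd\psi=0\}$ \cite{Hir,BM}.
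\item[(F2)] A non-constant regular function $f$ on a smooth affine variety is a smooth fibre bundle over a small punctured disc about $0$ \cite{Ver}. The periods of an algebraic relative form over a locally constant family of cycles in the fibres grow at most like a power of $1/|f|$ in sectors \cite[Ch.~II]{Del}.
\item[(F3)] If $K$ is compact and subanalytic, and $\phi$ is analytic near $K$, then the Betti numbers of $K\setminus\phi^{-1}(y)$ are bounded uniformly in $y$ \cite[Ch.~9]{vdD}.
\item[(F4)] A meromorphic function on a connected tube domain in $\C^2$ extends meromorphically to the convex hull. (It extends to the envelope of holomorphy \cite{KS}, which is the convex hull by Bochner's theorem \cite[Thm.~2.5.10]{Hor}.)
\end{enumerate}

\subsection{Setting}

The sums (\ref{keysum}) are the Fourier coefficients of a positive measure on $\mS$. If some $d_j$ equals $0$, this measure has an atom, and so infinitely many of them are non-zero. Hence assume $d_j\ge1$ for all $j$. After complex conjugation if necessary, and after replacing $(f_j,\beta)$ by $(f_j^2,\beta/2)$, assume also that $\beta>0$ and $f_j\ge0$. Put $\tau=\ii\beta$.

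Regard $f_j$ as a Laurent polynomial in the variables $z_i=e^{2\pi\ii t_i}$. Its Newton polytope is symmetric and full-dimensional, so $0$ is an interior point. Let $U$ be the disjoint union of the varieties $\{z\in(\C^*)^{d_j}:f_j(z)\ne0\}$, and let $T\subset U$ be the set where all $|z_i|=1$. On the $j$-th piece write
$$
d=d_j\,,\quad f=f_j\,,\quad w=z^{p^{(j)}}\,,\quad\omega=(2\pi\ii)^{-d}\,\frac{\dd z_1}{z_1}\wedge\ldots\wedge\frac{\dd z_d}{z_d}\,.
$$
Homology and cohomology in degree $d$ mean direct sums over the pieces, and chains have complex coefficients. Define
$$
G(k,s)=\int_Tw^kf^s\,\omega\,,\quad k\in\Z\,,\ \Re s\ge0\,.
$$
This function is continuous in $s$ and holomorphic for $\Re s>0$, and $G(0,0)=L$. From now on suppose, for a contradiction, that
\begin{equation}\label{hyp}
G(k,\tau k)=0\quad\mbox{for all large }k\in\N\,.
\end{equation}
Call $(a,m)\in\N^2$ \emph{steep} if, on every piece, $0$ is interior to the Newton polytope of $w^af^m$. This is the case whenever $a/m$ is small enough.

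\begin{lem}\label{pole}
On any compactification of $U$ as in {\rm(F1)}, the form $\omega$ has at most logarithmic poles. If it has a pole along the boundary component $E$ then $\ord_Ef<0$, and $\ord_E(w^af^m)<0$ for every steep $(a,m)$.
\end{lem}

\begin{proof}
The first claim holds because each $z_i$ is a unit on $U$. If $\omega$ has a pole along $E$, then the numbers $\ord_Ez_i$ are not all zero. After a monomial change of coordinates, $\ord_Ez_1>0$ and $\ord_Ez_i=0$ for $i\ge2$. The residue of $\omega$ is a multiple of $\bigwedge_{i\ge2}\dd z_i/z_i$ on $E$. As it is non-zero, $z_2,\ldots,z_d$ are algebraically independent on $E$. For a Laurent polynomial $g$, therefore, $\ord_Eg$ equals $\ord_Ez_1$ times the lowest exponent of $z_1$ in $g$. That exponent is negative if $0$ is interior to the Newton polytope.
\end{proof}

Let $\wt U=\{(z,v)\in U\times\C:e^v=f(z)\}$, with deck transformation $\mathsf h:v\mapsto v+2\pi\ii$.

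\begin{lem}\label{cycle}
There exist a compact $d$-cycle $\Xi_0$ in $\wt U$ and a polynomial $q\ne0$ such that
$$
\wt G(k,s):=\int_{\Xi_0}w^ke^{sv}\omega=q(e^{-2\pi\ii s})\,G(k,s)\,,\quad\forall k\in\Z\,,\ \Re s\ge0\,.
$$
\end{lem}

\begin{proof}
Lift $T$ by taking $v$ real. Choose $v_0\in\R$ so negative that $\wt U$ is a fibre bundle over the half-plane $\Re v\le v_0$, and that $v|_T$ has no critical values there. For real $v\le v_0$, let $\delta_v$ be the boundary of $T\cap\{f\le e^v\}$ in the fibre over $v$; it may be empty. Extend $\delta_v$ to the half-plane by parallel transport, and put $I_k(v)=\int_{\delta_v}w^k\omega/\dd v$.

The homology of a fibre is finite-dimensional. Hence there is a polynomial $q(x)=\sum q_jx^j\ne0$ for which $\sum q_j\mathsf h^{-j}\delta_{v+2\pi\ii j}$ is a boundary in the fibre over $v$. In particular $\sum q_jI_k(v+2\pi\ii j)=0$. Let $T_0=T\cap\{v\ge v_0\}$, and let $\Theta_j$ be the chain swept out by $\delta_v$ along $[v_0,v_0+2\pi\ii j]$. The chain $\sum q_j\mathsf h^{-j}(T_0-\Theta_j)$ becomes a cycle $\Xi_0$ after a chain in the fibre over $v_0$ is added, and $\omega$ vanishes on that fibre. For large $\Re s$, (F2) and Cauchy's theorem give
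$$
\int_{\mathsf h^{-j}(T_0-\Theta_j)}w^ke^{sv}\omega=e^{-2\pi\ii js}\,G(k,s)-\int_{-\infty}^{v_0}e^{sv}I_k(v+2\pi\ii j)\,\dd v\,.
$$
Multiply by $q_j$, sum over $j$, and continue analytically in $s$.
\end{proof}

Note that $\wt G(k,\cdot)$ is entire.

\subsection{Difference equations}

For $(a,m)\in\Z^2$ let $S_{a,m}F(k,s)=F(k+a,s+m)$. Among the finite sums $\sum Q_{a,m}(k,s)S_{a,m}$ with polynomial coefficients, those that annihilate $\wt G$ on $\Z\times\C$ form a left ideal $\fI$. The factor $q(e^{-2\pi\ii s})$ is invariant under all shifts. Hence an element of $\fI$ that involves only shifts with $m\ge0$ also annihilates $G$, for $\Re s\ge0$.

\begin{lem}\label{BS}
If $(a,m)$ is steep then $\fI$ contains an element $P-\sum_{j=1}^JQ_jS_{a,m}^j$, where $P$ and the $Q_j$ are polynomials and $P(ja,jm)\ne0$ for all $j\in\N_0$.
\end{lem}

\begin{proof}
Put $g=w^af^m$, and compactify $U$ as in (F1) so that $g$ becomes a morphism to $\mathbb P^1$. Let $X'=g^{-1}(\C)$ and $D'=X'\setminus U$, and let $D_0$ be the reduced zero divisor of $g$. Consider the complex of algebraic sheaves
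$$
\cC^\bullet=\Omega^\bullet_{X'}(\log D')(-D_0)\otimes\C[k,s]\,,\qquad\nabla=\dd+\Bigl(k\frac{\dd w}w+s\frac{\dd f}f\Bigr)\wedge{}\,,
$$
and let $\HH$ be its $d$-th hypercohomology. By Lemma \ref{pole}, $\omega$ is a global section of $\cC^d$, and so it has a class $[\omega]\in\HH$.

The map $S:\eta(k,s)\mapsto g\,\eta(k+a,s+m)$ commutes with $\nabla$, and it is injective with image $g\cC^\bullet$. It makes $\HH$ a module over the skew polynomial ring $\mathfrak R=\C[k,s][S]$, which is left noetherian. Since $g:X'\to\C$ is proper, each $H^j(X',\cC^i)$ is finitely generated over $\C[k,s,g]$, and hence over $\mathfrak R$. By the hypercohomology spectral sequence, so is $\HH$.

Pass from $\cC^\bullet$ to $g\cC^\bullet$ by raising the order of vanishing along one component $E$ of $D_0$ at a time, say from $l\ge1$ to $l+1$. Each step yields a quotient complex supported on $E$. If $\zeta=0$ is a local equation of $E$, then the contraction $\iota$ with $\zeta\partial_\zeta$ is globally defined on this quotient. By Cartan's formula, $\nabla\iota+\iota\nabla$ acts there as multiplication by
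$$
l+k\ord_Ew+s\ord_Ef\,.
$$
At $(ja,jm)$ this expression equals $l+j\ord_Eg>0$. The product $P_0$ of all these expressions annihilates the hypercohomology of $\cC^\bullet/g\cC^\bullet$. Thus $P_0\HH\subset S\HH$, and by iteration
$$
P_i\HH\subset S^i\HH\,,\quad\mbox{where }P_i(k,s)=\prod\nolimits_{j=0}^{i-1}P_0(k+ja,s+jm)\,,\ i\ge1\,.
$$
The sets $\cN_i=\{\xi\in\HH:S^i\xi\in\mathfrak R[\omega]\}$ form an increasing chain of submodules, so $\cN_i=\cN_{i-1}$ for some $i\geq1$. Write $P_i[\omega]=S^i\xi$. Then $\xi\in\cN_{i-1}$, and therefore $P_i[\omega]\in S\,\mathfrak R[\omega]$.

Restricted to the affine variety $U$, this says that $P_i\omega-\sum_{j\ge1}Q_jg^j\omega=\nabla\eta$ for some polynomials $Q_j$ and some algebraic form $\eta$ with coefficients in $\C[k,s]$. Multiply by $w^ke^{sv}$, integrate over $\Xi_0$, and apply Stokes' theorem.
\end{proof}

Let $\cM$ be the $\C(k,s)$-vector space spanned by the shifts, modulo the span of $\fI$. Lemma \ref{BS}, applied to two independent steep vectors, shows that $n=\dim\cM$ is finite. (If $n=0$, the matrices below are empty.) The shifts act on $\cM$ by semilinear bijections, so there is a basis of shifts $S_i=S_{a_i,m_i}$ with $a_i,m_i\ge0$. For a function $F$ write
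$$
\mathbf F=(S_1F,\ldots,S_nF)^\top\,.
$$
The action of $S_\nu$, $\nu\in\Z^2$, on the basis is given by a matrix $A_\nu\in GL_n(\C(k,s))$. If a meromorphic function or formal series $F$ is annihilated by $\fI$ then
\begin{equation}\label{system}
S_\nu\mathbf F=A_\nu\mathbf F\,,
\end{equation}
and $F$ is a $\C(k,s)$-linear combination of the entries of $\mathbf F$.

\begin{lem}\label{transport}
For all but finitely many primitive steep $(a,m)$, and for all $N$ that are sufficiently large in terms of $(a,m)$, there exist polynomials $P,c_1,\ldots,c_n$ with
$$
P(0,0)\ne0\quad\mbox{and}\quad P-\sum\nolimits_{i=1}^nc_i\,S_{Na,Nm}S_i\in\fI\,.
$$
\end{lem}

\begin{proof}
Choose a polynomial $R\ne0$ such that, modulo $\fI$, the operators $R$, $RS_{1,0}S_i$ and $RS_{0,1}S_i$ are polynomial combinations of $S_1,\ldots,S_n$. Discard the finitely many primitive $(a,m)$ at which the leading homogeneous part of $R$ vanishes. For each $j\ge0$, the shift $S_{a,m}^j$ is a combination of $S_1,\ldots,S_n$ whose denominator is a product of integer translates of $R$. For $j<J$ and large $N$, none of these denominators vanishes at $(Na,Nm)$. Hence $S_{a,m}^{N+j}$ is a combination of the $S_{Na,Nm}S_i$, with a denominator that does not vanish at $(0,0)$. Finally, $N$ applications of Lemma \ref{BS} express $1$ in terms of $S_{a,m}^N,\ldots,S_{a,m}^{N+J-1}$, again with a denominator that does not vanish at $(0,0)$.
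\end{proof}

\subsection{The generating function}

Let $X$ be a compactification of $U$ as in (F1). Let $D$ be the union of those boundary components along which $w$ or $f$ has a zero or a pole, and put $Y=X\setminus D$. On $Y$ the functions $w,f$ are holomorphic and nowhere zero, and $\omega$ is holomorphic by Lemma \ref{pole}. The covering $\wt U$ extends to $\wt Y=\{e^v=f\}\subset Y\times\C$. Define
$$
\phi=\log w+\tau v:\wt Y\to\C/2\pi\ii\Z\,,\qquad\alpha=\dd\phi=\frac{\dd w}w+\tau\frac{\dd f}f\,.
$$
Since $\tau\notin\R$, the residue of $\alpha$ along each component of $D$ is non-zero. As a section of $\Omega^1_X(\log D)$, therefore, $\alpha$ has no zero on $D$, and its zero set $Z\subset Y$ is compact. On each of the finitely many connected components of $Z$, the functions $w$ and $f$ are constant. Thus the critical values of $\phi$, viewed in $\C$, form finitely many cosets of the lattice
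$$
\Lambda=2\pi\ii(\Z+\tau\Z)=2\pi\beta\Z+2\pi\ii\Z\,.
$$
Enlarge their union to a non-empty finite union $\Sigma$ of cosets that is a product set in $\R+\ii\R$. The horizontal and vertical lines midway between consecutive rows and columns of $\Sigma$ form a \emph{grid}. Each of its cells contains exactly one point of $\Sigma$.

Blow up as in (F1), and continue to write $Z$ for the preimage of $Z$. Then near each point over $Z$, the function $\phi$ minus its value is a monomial in suitable coordinates. A proper map of degree one is surjective on homology, so the class of $\Xi_0$ lifts, and $\wt G$ is unchanged.

From now on put $\sigma=s-\tau k$. In the coordinates $(k,\sigma)$, the shift $S_{a,m}$ is the translation by $(a,m-\tau a)$. For a compact $d$-cycle $\Xi$ in $\wt Y$ and $y\notin\phi(\Xi)$, let
$$
\Psi_\Xi(y,\sigma)=\int_\Xi\frac{e^{\sigma v}\,\omega}{1-e^{\phi-y}}\,.
$$
This is holomorphic in $y$ and entire in $\sigma$, and it depends only on the homology class of $\Xi$ in $\wt Y\setminus\phi^{-1}(y)$. For large $\Re y$,
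\begin{equation}\label{gen}
\Phi(y,\sigma):=\Psi_{\Xi_0}(y,\sigma)=\sum\nolimits_{k\ge0}\wt G(k,\tau k+\sigma)\,e^{-ky}\,.
\end{equation}
Denote by $\cE_0$ the ring of entire functions of exponential type in $\sigma$, and by $\cE$ its field of fractions. By Jensen's formula, a non-zero element of $\cE$ has $O(\rho)$ zeros and poles in the disc $|\sigma|\le\rho$.

\begin{lem}\label{cont}
Every germ $\Psi=\Psi_\Xi$ can be continued along every path in $\C\setminus\Sigma$, and the result is a germ of the same form. Moreover:
\begin{enumerate}
\item[(i)] At the end of a grid path of length $\ell$, the function $\Psi$ and each of its $y$-derivatives is
$$
O\bigl(\exp(C_\Psi|\sigma|+C(1+|\sigma|)\ell)\bigr)\,,
$$
uniformly over all such paths. The constant $C$ does not depend on $\Psi$.
\item[(ii)] Near $y_0\in\Sigma$, every continuation of $\Psi$ is a finite sum
$$
\sum\nolimits_{\mu,j}(y-y_0)^\mu\log^j(y-y_0)\,\varphi_{\mu j}(y,\sigma)\,,\quad0\le\Re\mu<1\,,
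$$
where each $\varphi_{\mu j}$ is a convergent Laurent series in $y-y_0$, with finite principal part and coefficients in $\cE_0$.
\end{enumerate}
\end{lem}

\begin{proof}
A Hermitian metric on $T_X(-\log D)$ induces complete metrics on $Y$ and $\wt Y$, in which $\omega$, $\alpha$ and $\dd v$ are bounded. Every smooth section of $T_X(-\log D)$ is bounded and has a bounded covariant derivative. Both facts are visible in the local coordinates $\log\zeta_i$ near $D$. Vector fields of type $(1,0)$ are identified with real vector fields as usual.

Choose $\varepsilon>0$ such that the grid has distance at least $3\varepsilon$ from $\Sigma$. Let $O$ be a small compact neighbourhood of $Z$ that is covered by the monomial charts, and over which $\phi$ stays within $\varepsilon$ of $\Sigma$. Choose a smooth section $V$ of $T_X(-\log D)$ with $\alpha(V)=1$ outside $O$.

(i) Let $\chi$ be a smooth function on $\C/2\pi\ii\Z$ that equals $1$ within distance $\varepsilon/2$ of $0$ and vanishes beyond distance $\varepsilon$. Given a grid path $y(t)$ of unit speed, move $\Xi$ with the time-dependent field $\chi(\phi-y(t))\,\dot y(t)\,V$. Along a trajectory, $\phi-y(t)$ is constant whenever it is within $\varepsilon/2$ of $0$. Hence $|\phi-y(t)|$ stays bounded below on the moved cycle, and integration over that cycle continues $\Psi$. By Gronwall's inequality, the volume of the cycle grows at most by a factor $e^{C\ell}$, and $|v|$ grows by at most $C\ell$. This proves the bound. Any other path in $\C\setminus\Sigma$ is treated in the same way, with smaller $\varepsilon$ and $O$.

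(ii) Put $\psi=\phi-y_0$ on the part $\wt Y_0$ of $\wt Y$ where $|\phi-y_0|<2\varepsilon$. Only a compact subset of $\wt Y_0$ lies over $O$, because $\mathsf h$ changes $\phi$ by $-2\pi\beta$. In a chart where $\psi=\prod\zeta_i^{l_i}$ with $l_1>0$, the field $l_1^{-1}\zeta_1\partial_{\zeta_1}$ maps $\psi$ to $\psi$. A partition of unity yields a smooth field $V'$ on $\wt Y_0$ with $V'\psi=\psi$ that equals $\psi V$ outside a compact set $K$. For $0<\rho\le\varepsilon$ let $V_\rho=\chi_1(|\psi|/\rho)V'$, where $0\le\chi_1\le1$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[\frac32,\infty)$.

Represent $\Psi$ by a cycle at a point $y_1$ with $|y_1-y_0|=\varepsilon/2$. Move this cycle with $\ii V_\varepsilon$ for time $\theta$, and then with $-V_\varepsilon$ for time $t\ge0$. The resulting cycle $\Xi_{\theta,t}$ represents $\Psi$ at $y=y_0+e^{\ii\theta-t}(y_1-y_0)$. For bounded $\theta$, its volume is $O(e^{C't})$, and $|\phi-y|\ge c\,e^{-t}$ on it. Outside $K$ the speed of the second flow is $O(-\dd|\psi|/\dd t)$, so all these cycles stay in one compact set. Consequently, in every sector of bounded opening,
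\begin{equation}\label{moderate}
|\Psi(y,\sigma)|\le C''e^{C''|\sigma|}\,|y-y_0|^{-C''}\,.
\end{equation}

Next, let $K'$ be a compact subanalytic set containing the $1$-neighbourhood of $K$ and of all the cycles $\Xi_{0,t}$. By (F3), $\dim H_d(K'\setminus\phi^{-1}(y))\le n_0$ for all $y$. Take $t$ large and $\rho=\varepsilon e^{-t}$. The flow of $\ii V_\rho$ carries $y$ around $y_0$, and its speed outside $K$ is $O(\rho)$. It therefore keeps $\Xi_{0,t}$ inside $K'$ for $n_0$ full turns. The $n_0+1$ cycles so obtained are linearly dependent in homology. Hence a non-zero polynomial in the monodromy around $y_0$, independent of $\sigma$, annihilates $\Psi$.

By the Jordan decomposition of the monodromy, $\Psi$ has the stated form with single-valued functions $\varphi_{\mu j}$. These are finite combinations of branches of $\Psi$, multiplied by powers of $y-y_0$ and of its logarithm. By (\ref{moderate}) they have poles of bounded order, and by Cauchy's formula their coefficients lie in $\cE_0$.
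\end{proof}

Let $\cB$ be the set of all linear combinations of continuations, to a common point, of the functions
$$
\Psi_{\mathsf h^j\Xi_0}(y,\sigma)=e^{2\pi\ii j\sigma}\,\Phi(y-2\pi\ii j\tau,\sigma)\,,\quad j\in\Z\,.
$$
Each $\Psi\in\cB$ has the following two properties.
\begin{enumerate}
\item[(a)] The function $\Psi(\cdot,0)$ is entire.
\item[(b)] If $\sum Q_{a,m}S_{a,m}\in\fI$, then the following function is entire in $y$:
$$
\sum Q_{a,m}(-\partial_y,\sigma-\tau\partial_y)\bigl[e^{ay}\Psi(y,\sigma+m-\tau a)\bigr]\,.
$$
\end{enumerate}
Indeed, for $\Psi_{\mathsf h^j\Xi_0}$, which is the generating function of $e^{2\pi\ii js}\wt G$, both expressions are Laurent polynomials in $e^y$. For (a) this follows from (\ref{hyp}), and for (b) from the definition of $\fI$. Both properties survive continuation.

\subsection{Hankel transforms}

Let $u\in\{\pm1,\pm\ii\}$ be a direction. For a germ $\Psi\in\cB$ at a grid vertex $y_1$, put
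$$
\cL_u\Psi(k,\sigma)=\int_{y_1}^{y_1+u\infty}e^{ky}\Psi(y,\sigma)\,\dd y\,.
$$
Given $y_0\in\Sigma$, let $y_u$ be the front left corner of its cell, as seen when facing the direction $u$. For a germ $\Psi\in\cB$ at $y_u$, let $\Psi^\circlearrowleft$ be its continuation once counterclockwise around the cell. The \emph{Hankel transform} of $\Psi$ is
$$
H_u\Psi=\oint e^{ky}\Psi\,\dd y+\cL_u(\Psi^\circlearrowleft-\Psi)\,,
$$
where the first integral is taken around the cell. The contour thus comes in from infinity, encircles $y_0$, and returns. Bold letters again denote the vectors of shifts by $S_1,\ldots,S_n$. They are obtained by replacing $\Psi$ with
$$
\boldsymbol\Psi=\bigl(e^{a_iy}\Psi(y,\sigma+m_i-\tau a_i)\bigr)_{i=1}^n\,.
$$
By Lemma \ref{cont}(i), there is a constant $C_1$ such that all these integrals converge, with exponentially decaying integrands, on the convex domain
$$
\Omega_u=\bigl\{(k,\sigma)\in\C^2:\Re(ku)<-C_1(1+|\sigma|)\bigr\}\,.
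$$
If $\Psi$ is holomorphic at $y_0$ then $H_u\Psi=0$. Hence (a) shows that $H_u\Psi$ vanishes for $\sigma=0$, and (b) together with integration by parts shows that $H_u\Psi$ is annihilated by $\fI$.

For $(k,\sigma)\in\Omega_u$, let $\cR_u(k,\sigma)\subset\C^n$ be the span of the vectors $\mathbf H_u\Psi(k,\sigma)$, for all cells and all $\Psi\in\cB$.

\begin{lem}\label{spans}
{\rm(i)} If $u'=\pm\ii u$ then $\cR_u=\cR_{u'}$ on $\Omega_u\cap\Omega_{u'}$.

{\rm(ii)} If $k\in\N$ and $(k,\sigma)\in\Omega_{-1}$ then $\wt{\mathbf G}(k,\tau k+\sigma)\in\cR_{-1}(k,\sigma)$.
\end{lem}

\begin{proof}
Let $\cP$ be a finite grid path, and let $\Psi^\cP$ be the continuation of $\Psi\in\cB$ along it. The main claim is that, on $\Omega_u$,
\begin{equation}\label{move}
\cL_u\boldsymbol\Psi\equiv\int_\cP e^{ky}\boldsymbol\Psi\,\dd y+\cL_u\boldsymbol\Psi^\cP\pmod{\cR_u}\,.
\end{equation}
It suffices to consider a single edge, and for an edge parallel to $u$ both sides are equal. So let $\cP$ be perpendicular to $u$, without loss of generality running from right to left. The rays from its two ends bound a half-strip of cells. Let $\cP_j$ be the path that follows the right ray past $j$ cells, then crosses over, and follows the left ray to infinity. The integral along $\cP_0$ is the right side of (\ref{move}). The integrals along $\cP_j$ and $\cP_{j-1}$ differ by a Hankel transform belonging to the $j$-th cell. By Lemma \ref{cont}(i), the integral along $\cP_j$ tends to $\cL_u\boldsymbol\Psi$ as $j\to\infty$. Since the subspace $\cR_u(k,\sigma)$ is closed, (\ref{move}) follows.

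For (i), let $\cP$ run ever further in the direction $u'$. On $\Omega_u\cap\Omega_{u'}$ the last term of (\ref{move}) tends to $0$, so $\cL_u\boldsymbol\Psi\equiv\cL_{u'}\boldsymbol\Psi$ modulo $\cR_u$. Therefore
$$
\mathbf H_{u'}\Psi\equiv\oint e^{ky}\boldsymbol\Psi\,\dd y+\cL_u\boldsymbol\Psi^\circlearrowleft-\cL_u\boldsymbol\Psi\equiv0\pmod{\cR_u}\,,
$$
where the last step is (\ref{move}) for the boundary of the cell. Thus $\cR_{u'}\subset\cR_u$, and equality follows by symmetry.

For (ii), apply (\ref{move}) to $\Phi$ and $\cP=[y_1,y_1+2\pi\ii]$, with $\Re y_1$ large. The two Laplace integrals coincide by periodicity. By (\ref{gen}), the integral along $\cP$ equals $2\pi\ii\,\wt{\mathbf G}(k,\tau k+\sigma)$.
\end{proof}

The substitutions $\Psi\mapsto\Psi(y-2\pi\ii,\sigma)$ and $\Psi\mapsto e^{2\pi\ii\sigma}\Psi(y-2\pi\ii\tau,\sigma)$ permute $\cB$. They multiply Hankel transforms by $e^{2\pi\ii k}$ and $e^{2\pi\ii s}$, respectively. To span $\cR_u$, it therefore suffices to let $y_0$ run through a fixed set of representatives of $\Sigma/\Lambda$.

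Near such a $y_0$, regard $\Psi\in\cB$ as a function on the Riemann surface of $\log(y-y_0)$. Call $\Psi$ \emph{pure} if only one exponent $\mu$ occurs in Lemma \ref{cont}(ii). Each $\Psi\in\cB$ is a sum of pure elements of $\cB$, because the summands are obtained from $\Psi$ by applying polynomials in the monodromy. Hankel's formula assigns to $(y-y_0)^\lambda\log^j(y-y_0)$ the expression
$$
2\pi\ii\,e^{ky_0}\,\partial_\lambda^j\bigl[k^{-\lambda-1}/\Gamma(-\lambda)\bigr]\,.
$$
Apart from the ones with $\lambda\in\N_0$ and $j=0$, which vanish, these expressions are linearly independent. Termwise application to a pure $\Psi$ gives a formal series
$$
\wh H\Psi=e^{ky_0}k^{-\mu}F\,,\quad F\in\cE_0[\log k]((1/k))\,.
$$
The map $\wh H$ is linear, and its kernel consists of the functions holomorphic at $y_0$.

Fix a branch of $\log(y-y_0)$ at each corner $y_u$. For the matching branch of $\log k$ and for every $\sigma$, the series $\wh H\Psi$ is the asymptotic expansion of $H_u\Psi$ as $k\to\infty$ in $|\arg(-ku)|\le\pi/3$. To see this, note that no point of $\Sigma$ lies strictly between the ray $y_0+u\R^+$ and the parallel ray from $y_u$. Any bounded part of the contour can therefore be pushed arbitrarily close to the former ray. It can thus be arranged that $\Re\bigl(k(y-y_0)\bigr)\le-c|k|(1+|y-y_0|)$ on the contour outside a small disc about $y_0$, and Watson's lemma applies. In particular, $\wh H\Psi$ is annihilated by $\fI$ and vanishes for $\sigma=0$.

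The shifts act as automorphisms of the field $\cK=\cE(\log k)((1/k))$.

\begin{lem}\label{indep}
Let $\wh H_j=e^{ky_j}k^{-\mu_j}F_j$, $j=1,\ldots,r$, be series of the above kind that are linearly independent over $\C$. Write their vectors of shifts as $\wh{\mathbf H}_j=e^{ky_j}k^{-\mu_j}\mathbf f_j$ with $\mathbf f_j\in\cK^n$. Then $\mathbf f_1,\ldots,\mathbf f_r$ are linearly independent over $\cK$. In particular, $r\le n$.
\end{lem}

\begin{proof}
Otherwise take a shortest relation $\sum c_j\mathbf f_j=0$, and renumber so that $c_1=1$. Apply $S_{a,m}$ and use (\ref{system}). By minimality, each non-zero coefficient $c=c_j$ satisfies
\begin{equation}\label{const}
S_{a,m}c=e^{ay}(1+a/k)^{-\mu}\,c\,,\quad\mbox{where }y=y_j-y_1\,,\ \mu=\mu_j-\mu_1\,.
\end{equation}
The leading coefficient $c^*\in\cE(\log k)$ of $c$ therefore satisfies
$$
c^*(\sigma+1)=c^*(\sigma)\,,\qquad c^*(\sigma-\tau)=e^yc^*(\sigma)\,.
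$$

A non-zero element of $\cE$ that satisfies these two equations has no zeros or poles, since it has only $O(\rho)$ of them in $|\sigma|\le\rho$. Its logarithmic derivative is an entire elliptic function, and hence constant. Such an element is therefore a constant multiple of $e^{2\pi\ii l\sigma}$, where $l\in\Z$ and $e^y=e^{-2\pi\ii l\tau}$. Write $c^*$ as a reduced fraction in $\log k$ with monic denominator. The coefficients of the numerator satisfy the two equations, and those of the denominator satisfy them with $y=0$. It follows that $y\in\Lambda$, and so $y=0$ by the choice of representatives. It also follows that $c^*$ does not depend on $\sigma$.

Now $\partial_\sigma c$ satisfies (\ref{const}) as well. If it were non-zero, its leading coefficient would be independent of $\sigma$, and also the derivative of a $1$-periodic function, which is impossible. Thus $c\in\C(\log k)((1/k))$, and $k^\mu c$ is invariant under $k\mapsto k+1$. The leading term of $F(k+1)-F(k)$ is that of $F'(k)$ for any such series $F$, so $k^\mu c$ has derivative zero. For the coefficient $R\in\C(\log k)$ of $k^\nu$ in $c$, this means $(\mu+\nu)R+R'=0$. Hence $R=0$ unless $\mu+\nu=0$, in which case $R$ is constant. As $|\Re\mu|<1$, it follows that $\mu=0$ and $c\in\C$.

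The relation thus reads $\sum c_j\wh{\mathbf H}_j=0$ with constant coefficients. This implies $\sum c_j\wh H_j=0$, a contradiction.
\end{proof}

Choose pure functions $\Psi_1,\ldots,\Psi_r$ whose series $\wh H\Psi_j$ form a $\C$-basis for the span of all the series $\wh H\Psi$. Let $\sH_u$ and $\wh\sH$ be the $n\times r$ matrices with columns $\mathbf H_u\Psi_j$ and $\wh{\mathbf H}\Psi_j$. Modulo functions holomorphic at $y_0$, every $\Psi\in\cB$ is a linear combination of the $\Psi_j$ that belong to $y_0$. Hence $\cR_u$ is the column space of $\sH_u$ at every point of $\Omega_u$.

By Lemma \ref{indep}, some $r$ rows of $\wh\sH$ form a matrix $\wh\sH'$ with $\det\wh\sH'\ne0$. Let $\sH_u'$ consist of the same rows of $\sH_u$. The leading term of $\det\wh\sH'$ involves a non-zero polynomial in $\log k$. Denote the leading coefficient of that polynomial by $\Delta_1\in\cE_0\setminus\{0\}$.

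\subsection{Rationality}

\begin{lem}\label{rational}
There is an $n\times n$ matrix $\sB$ over $\cE_0[k]$, with $\det\sB\in\cE_0\setminus\{0\}$, whose last $n-r$ rows $\sB_2$ satisfy $\sB_2\wh\sH=0$ and
\begin{equation}\label{BG}
\sB_2(k,s-\tau k)\,\mathbf G(k,s)=0\quad\mbox{for all integers $k>C_1$ and all $s$ with }\Re s\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\det\sH_u'$ has a non-zero asymptotic expansion, the matrix $\sX_u=\sH_u(\sH_u')^{-1}$ is meromorphic on $\Omega_u$. At a generic point it is determined by $\cR_u$. By Lemma \ref{spans}(i), therefore, $\sX_u=\sX_{u'}$ on $\Omega_u\cap\Omega_{u'}$.

Work for the moment in the coordinates $(k,s)$. The equations (\ref{system}) hold for $\sH_u$ wherever both sides are defined, and they continue $\sH_u$ meromorphically to $\Omega_u+\Z^2$. Every point $(k,s)$ differs by a real vector from $(\kappa,\tau\kappa)$, where $\kappa=\beta^{-1}\Im s+\ii\,\Im k$. For large $C_2$, the set $\Omega_u+\Z^2$ therefore contains the tube
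$$
\cT_u=\{(k,s):\Re(\kappa u)<-C_2\}\,,
$$
and $\sX_u$ extends meromorphically to $\cT_u$. For $u'=\pm\ii u$, the convex set $\cT_u\cap\cT_{u'}$ meets $\Omega_u\cap\Omega_{u'}$, so the extensions agree on it. Tubes for opposite directions are disjoint. The four extensions thus define a meromorphic matrix on the tube over the complement of a rectangle. By (F4), it extends to a meromorphic matrix $\sX$ on $\C^2$, and $\sX=\sX_u$ on $\Omega_u$.

Fix $\sigma$ such that $\Delta_1(\sigma)\ne0$ and the line $\C\times\{\sigma\}$ is not contained in the polar set of $\sX$. This excludes only countably many $\sigma$. By Cramer's rule, each entry of $\sX_u$ is a quotient of two $r\times r$ minors of $\sH_u$, and these have the same exponential factor. The asymptotic expansions therefore show that $\sX(\cdot,\sigma)$ is bounded by a power of $|k|$ for large $k$ in each of the four sectors $|\arg(-ku)|\le\pi/4$. Hence $\sX(\cdot,\sigma)$ is rational.

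By uniqueness of asymptotic expansions, its Laurent series at infinity is the specialization at $\sigma$ of $\wh\sX=\wh\sH(\wh\sH')^{-1}\in\cK^{n\times r}$. Consequently, the entries of $\wh\sX$ are free of $\log k$, and for uncountably many $\sigma$ they specialize to rational functions of degree below one fixed bound. Rationality of bounded degree is expressed by the vanishing of Hankel determinants in the coefficients. These determinants lie in $\cE$ and have uncountably many zeros, so they vanish identically. Thus $\wh\sX$ has entries in $\cE(k)$, and it coincides with $\sX$.

Since $\cE[k]$ is a principal ideal domain, there exists $\sB\in GL_n(\cE[k])$ whose last $n-r$ rows annihilate $\sX$. After multiplication by a non-zero element of $\cE_0$, its entries lie in $\cE_0[k]$, and its determinant lies in $\cE_0\setminus\{0\}$. Then $\sB_2\wh\sH=0$, and $\sB_2\sH_{-1}=0$ on $\Omega_{-1}$.

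Let $k>C_1$ be an integer. Lemma \ref{spans}(ii) gives $\sB_2(k,\sigma)\,\wt{\mathbf G}(k,\tau k+\sigma)=0$ for small $\sigma$, and hence for all $\sigma$. Division by $q(e^{-2\pi\ii s})$ and continuity yield (\ref{BG}).
\end{proof}

\subsection{Conclusion}

Put $\Delta=\Delta_1\det\sB\in\cE_0\setminus\{0\}$. Among the primitive vectors $(a,m)$ covered by Lemma \ref{transport}, there is one with $\Delta\bigl(N(m-\tau a)\bigr)\ne0$ for infinitely many $N$. Indeed, the points $N(m-\tau a)$ are all different, because $\tau\notin\R$. If the claim failed then, for any finite set of these vectors, $\Delta$ would have at least
$$
\rho\sum|m-\tau a|^{-1}-O(1)
$$
zeros in $|\sigma|\le\rho$. The sum can be made arbitrarily large, since the primitive vectors have positive density in the cone of steep directions. This contradicts Jensen's formula.

Fix such a vector $(a,m)$, and fix $N$ so large that Lemma \ref{transport} applies and $Na>C_1$, with $\Delta(\sigma^*)\ne0$ for $\sigma^*=N(m-\tau a)$. Let $P$ and the row vector $\mathbf c=(c_1,\ldots,c_n)$ be as in that lemma. Apply its recurrence to the series $\wh H\Psi_j$ and put $\sigma=0$. As these series vanish for $\sigma=0$, the result is
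$$
\mathbf c(k,\tau k)\,\wh\sH(k+Na,\sigma^*)=0\,.
$$
Because $\Delta(\sigma^*)\ne0$, the matrix $\wh\sH(k+Na,\sigma^*)$ has rank $r$, and $\sB(k+Na,\sigma^*)$ is invertible over $\C[k]$. The last $n-r$ rows of $\sB\wh\sH$ vanish, so its first $r$ rows are linearly independent. The polynomial row vector $\mathbf c(k,\tau k)\,\sB(k+Na,\sigma^*)^{-1}$ therefore begins with $r$ zeros. At $k=0$, this says that $\mathbf c(0,0)$ is a linear combination of the rows of $\sB_2(Na,\sigma^*)$.

Finally, apply the same recurrence to $G$ at the point $(0,0)$. By (\ref{BG}),
$$
P(0,0)\,G(0,0)=\mathbf c(0,0)\,\mathbf G(Na,Nm)=0\,.
$$
But $P(0,0)\ne0$ and $G(0,0)=L\geq1$. Hence (\ref{hyp}) is false, and Theorem \ref{key} is proved. \qed

\end{document}
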